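\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\inv}{^{-1}}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\title{Projective Schur algebras are radical abelian up to Brauer equivalence: a proof by determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Aljadeff and del R\'{\i}o that the Brauer class of a projective Schur algebra
contains a radical abelian algebra. It covers all characteristics, as well as the version of the theorem relative to a
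subfield of the centre. A count of chains of eigenspaces and a product of determinants replace the Berman--Witt
Theorem, projective characters, supersolvable groups and corestriction.
\end{abstract}

\section{Introduction}

The model for the result discussed here is the following classical theorem (see \cite{Y}).

\medskip
\noindent{\bf Theorem} (Brauer--Witt). If a central simple $K$-algebra is spanned over $K$ by a finite group of units,
then its Brauer class contains a crossed product $(K(\zeta)/K,t)$ in which $\zeta$ and the values of $t$ are roots of
unity.
\medskip

Here $(L/K,t)=\bigoplus_{\sigma\in\Gal(L/K)}Lu_\sigma$ is the crossed product of a finite Galois extension $L/K$ and a
$2$-cocycle $t$, with $u_\sigma x=\sigma(x)u_\sigma$ for $x\in L$ and $u_\sigma u_\tau=t(\sigma,\tau)u_{\sigma\tau}$.

Lorenz and Opolka \cite{LO} weakened the hypothesis, asking only that the group be finite modulo $K^\times$. The
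algebras so obtained are the \emph{projective Schur algebras}. For them, radicals play the role of roots of unity. For
a field extension $L/K$ let $\Rad_K(L)$ be the group of those $x\in L^\times$ with $x^n\in K$ for some $n\ge1$. The
crossed product $(L/K,t)$ is \emph{radical} if $\Rad_K(L)$ generates $L$ over $K$ and contains the values of $t$. It is
\emph{radical abelian} if, in addition, $\Gal(L/K)$ is abelian.

Aljadeff and Sonn conjectured the next theorem in \cite{AS1} and settled it in positive characteristic in \cite{AS2}.
After the work on Henselian fields in \cite{ASW}, Aljadeff and del R\'{\i}o \cite{AR} settled it in characteristic
zero, and deduced a description of the projective Schur classes in terms of Galois cohomology.

\begin{maintheorem}\label{PBW}
Over any field, the Brauer class of a projective Schur algebra contains a radical abelian algebra.
\end{maintheorem}

The purpose of this paper is to give a simpler proof. We include the more general form of the theorem found in
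\cite{AR}, as it costs nothing extra. Let $A$ be a central simple $K$-algebra and $k$ a subfield of $K$. Write $k[X]$
for the $k$-span of a subset $X$ of $A$, and $\Gamma'$ for the commutator subgroup of a group $\Gamma$. A
\emph{spanning group} of $A$ is a group $\Gamma$ such that
$$k^\times\le\Gamma\le A^\times,\qquad [\Gamma:k^\times]<\infty,\qquad k[\Gamma]=A.$$
If there is one, $A$ is \emph{projective Schur over $k$}; this forces $K/k$ to be finite. The crossed product $(L/K,t)$
is \emph{radical over $k$} if $\Rad_k(L)$ generates $L$ over $k$ and contains the values of $t$, and \emph{radical
abelian over $k$} if moreover $\Gal(L/K)$ is abelian. One case is easy and known. We treat it in Section~2.

\begin{maintheorem}\label{Meta}
If $A$ has a spanning group whose commutator subgroup is abelian, then the Brauer class of $A$ contains an algebra which
is radical abelian over $k$.
\end{maintheorem}

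The content of the main theorem is that this case is the general one.

\begin{maintheorem}\label{Main}
Let $K/k$ be a finite extension of fields of any characteristic. For a class in $Br(K)$, the following are equivalent.
\begin{enumerate}
\item It contains an algebra which has a spanning group.
\item It contains an algebra which has a spanning group with cyclic commutator subgroup.
\item It contains an algebra which is radical over $k$.
\item It contains an algebra which is radical abelian over $k$.
\end{enumerate}
\end{maintheorem}

Theorem~\ref{PBW} is (1 $\Rightarrow$ 4) for $k=K$. Theorem~\ref{Main} also contains \cite[Theorem 4]{AR}, because a
finitely generated group with cyclic commutator subgroup is supersolvable.

Theorem~\ref{Meta} gives (2 $\Rightarrow$ 4), and (4 $\Rightarrow$ 3) is trivial. For (3 $\Rightarrow$ 1), choose a
finite Galois stable subset of $\Rad_k(L)$ which generates $L$ over $k$ and contains the values of $t$. If $\Delta$ is
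the group generated by this set and $k^\times$, then $\bigcup_\sigma\Delta u_\sigma$ is a spanning group of $(L/K,t)$.

The implication (1 $\Rightarrow$ 2) is proved in Section~3, as follows. After a small adjustment, $\Gamma'$ lies in a
finite normal subgroup $N$ which spans a matrix ring $M_r(F)$ over the \emph{prime} field. Then $A=M_r(C)$, and each
$g\in\Gamma$ factors as $g=su$ with $s\in\GL_r(F)$ and $u\in C^\times$. The factors $u$ commute up to elements of
$F^\times$. The only problem is to normalize them so that they form a group which is finite modulo $k^\times$. In
positive characteristic $F$ is finite and there is nothing to do. In characteristic zero we normalize by a product of
determinants, taken on eigenspaces, whose total degree is $1$.

The proof in \cite{AR} follows the proof of the Brauer--Witt Theorem in \cite{Y}. It treats one prime at a time, passes
to a supersolvable subgroup over a larger field by means of the Berman--Witt Theorem and projective characters, and
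returns to $K$ by corestriction. Kummer theory and a second use of supersolvable groups then make the radical algebra
abelian. None of these steps is needed here. Besides elementary linear algebra and group theory, we use only the basic
theory of simple algebras (Wedderburn's theorems, the Skolem--Noether Theorem, the reduced trace and crossed products)
and Schur's theorem that a group whose centre has finite index has a finite commutator subgroup \cite[10.1.4]{R}.

Several ingredients come from earlier work. The arguments of Section~2 are those of \cite[Section 2]{AR} and
\cite{AS1}, repeated for completeness, and the use of the algebra spanned by $\Gamma'$ goes back to Aljadeff and Sonn.
Lemma~\ref{Count} is modelled on the canonical form of Brauer induction due to Boltje \cite{B} (see also Snaith
\cite{Sn} and Symonds \cite{Sy}). We need just one numerical identity from that circle of ideas, and we prove it
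directly. Proposition~\ref{Finite}(b) is close in content to results of Dade \cite{D} and Ladisch \cite{L} on Clifford
theory over small fields; the proof in \cite{L} again follows \cite{Y}. The factorization $g=su$ and normalization by a
single determinant are classical in Clifford theory. What we believe to be new is the proof of
Proposition~\ref{Finite}(b) and the deduction of Theorem~\ref{Main} from it.

\section{Metabelian groups}

We begin with Clifford's reduction. Recall that if $e$ is a non-zero idempotent of $A$, then $eAe$ is a central simple
$K$-algebra in the Brauer class of $A$.

\begin{lemma}\label{Corner}
Let $\Gamma$ be a spanning group of $A$. Let $S$ be a subring of $A$ which is normalized by $\Gamma$ and is a finite
dimensional algebra over a subfield of $k$. Then $S$ is semisimple. If $e$ is a primitive central idempotent of $S$ and
$\Gamma_e$ is its centralizer in $\Gamma$, then the homomorphic image $e\Gamma_e$ of $\Gamma_e$ is a spanning group of
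$eAe$.
\end{lemma}

\begin{proof}
The Jacobson radical $J$ of $S$ is nilpotent and normalized by $\Gamma$. Hence $JA=AJ$ is a nilpotent ideal of $A$, and
$J=0$. If $g\in\Gamma\setminus\Gamma_e$, then $e$ and $geg\inv$ are distinct primitive central idempotents of $S$, so
$ege=e(geg\inv)g=0$. Thus $eAe=k[e\Gamma e]=k[e\Gamma_e]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Meta}]
We use induction on $\dim_KA$. Let $\Gamma$ be a spanning group with $\Gamma'$ abelian, and let $\Delta$ be maximal
among the abelian subgroups containing $k^\times\Gamma'$. Then $\Delta$ is normal and equal to its own centralizer, and
$G=\Gamma/\Delta$ is finite abelian. Apply Lemma~\ref{Corner} to the commutative ring $L=k[\Delta]$. If $L$ is not a
field, then $e\ne1$ and the induction hypothesis applies to $eAe$.

If $L$ is a field, then $G$ acts faithfully on it by conjugation. Coset representatives $u_\sigma$ $(\sigma\in G)$
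define a cocycle $t$ with values in $\Delta\subseteq\Rad_k(L)$. The crossed product $(L/L^G,t)$ maps onto $A$, and
isomorphically because it is simple. Comparing centres gives $L^G=K$. So $A$ is radical abelian over $k$.
\end{proof}

\section{The general case}

We shall deduce (1 $\Rightarrow$ 2) of Theorem~\ref{Main} from a statement about finite groups. For a field $F$, the
group $\GL_r(F)\rtimes\Aut(F)$ consists of the pairs $(s,\sigma)$, with product
$(s,\sigma)(s',\sigma')=(s\,\sigma(s'),\sigma\sigma')$, where $\sigma$ is applied entrywise. We regard $(s,\sigma)$ as
the semilinear bijection $v\mapsto s\,\sigma(v)$ of $F^r$. Conjugation by it is the ring automorphism
$x\mapsto s\,\sigma(x)s\inv$ of $M_r(F)$. By the Skolem--Noether Theorem every ring automorphism of $M_r(F)$ has this
form. The pairs which induce the identity form the group of scalars $F^\times$.

\begin{proposition}\label{Finite}
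Let $S$ be a simple ring which is spanned over its prime field by a finite group of units $N$. Let $F$ be the centre of
$S$ and $\mu$ the (finite) group of roots of unity in $F$. In characteristic zero assume that, for some $n$, the field
$F$ contains a primitive $n$-th root of unity and $g^n=1$ for all $g\in N$.
\begin{enumerate}
\item[(a)] $F$ is spanned by $\mu$ over the prime field, and $S$ can be identified with $M_r(F)$ for some $r$.
\item[(b)] There is a finite subgroup $\Omega$ of $\GL_r(F)\rtimes\Aut(F)$, containing $\mu$, such that every ring
automorphism of $S$ which preserves $N$ is induced by an element of $\Omega$.
\end{enumerate}
\end{proposition}

The proof rests on a counting lemma. Let $V\ne0$ be a finite dimensional vector space over a field of characteristic
zero. Let $N$ be a finite subgroup of $\GL(V)$ which spans $\End(V)$ and whose elements are diagonalizable. Call a
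non-zero subspace a \emph{weight space} if it is an intersection of eigenspaces of elements of $N$. There are finitely
many weight spaces, and $V$ is one of them.

For a weight space $W$, let $Z_W$ be the group of those $g\in N$ which act on $W$ as a scalar, and call this scalar
$\lambda_W(g)$. The equations $gv=\lambda_W(g)v$ $(g\in Z_W)$ hold on $W$ and include those which define $W$, so their
solution space is $W$. Therefore
\begin{equation}\label{Proj}
e_W=\frac1{|Z_W|}\sum_{g\in Z_W}\lambda_W(g)\inv g
\end{equation}
is a projection of $V$ onto $W$.

Let $\mathcal C$ be the set of chains $c=(W_0\subsetneq\dots\subsetneq W_\ell)$ of weight spaces, $\ell\ge0$, and put
$$a(c)=(-1)^\ell\dim W_0,\qquad W_c=W_\ell .$$
The group $N$ acts on $\mathcal C$, preserving $a(c)$ and $\dim W_c$.

\begin{lemma}\label{Count}
Summing over representatives of the orbits, $\displaystyle\sum_{c\in\mathcal C/N}a(c)\dim W_c=1$.
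\end{lemma}

For instance, for the quaternion group in dimension $2$ the weight spaces are $V$ and three orbits of lines, and the sum
is $4+3-6$.

\begin{proof}
For $g\in N$ and a $g$-stable weight space $W$, let $b_g(W)$ be the sum of $a(c)$ over the chains of $g$-stable weight
spaces which end in $W$. Write $b=b_1$. Such a chain is either $(W)$, or is obtained from a shorter one by appending
$W$, which changes the sign of $a$. Hence, with $U$ ranging over weight spaces,
\begin{equation}\label{Rec}
\sum_{U\subseteq W,\ gU=U}b_g(U)=\dim W .
\end{equation}
These equations determine $b_g$ by induction on $\dim W$. We claim that
\begin{equation}\label{Van}
b_g(W)=b(W)\ \text{ if } g\in Z_W,\qquad b_g(W)=0\ \text{ otherwise.}
\end{equation}
It suffices to check that these values satisfy (\ref{Rec}). A weight space $U\subseteq W$ has $g\in Z_U$ exactly when it
lies in one of the non-zero eigenspaces $E$ of $g$ on $W$. Each $E$ is a weight space, so (\ref{Rec}) for the identity
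element gives
$$\sum_{U\subseteq W,\ g\in Z_U}b(U)=\sum_E\sum_{U\subseteq E}b(U)=\sum_E\dim E=\dim W,$$
which proves the claim. Grouping terms in the same way, with $W=V$, we also get
\begin{equation}\label{Tr}
\sum_{U:\ g\in Z_U}b(U)\lambda_U(g)\inv=\tr(g\inv).
\end{equation}

Each orbit of chains accounts for exactly $|N|$ pairs $(g,c)$ with $gc=c$. Using in turn (\ref{Van}), the trace of
(\ref{Proj}), and (\ref{Tr}), we obtain
\begin{align*}
|N|\sum_{c\in\mathcal C/N}a(c)\dim W_c
&=\sum_{g\in N}\ \sum_{W:\ gW=W}b_g(W)\dim W=\sum_Wb(W)\,|Z_W|\dim W\\
&=\sum_Wb(W)\sum_{g\in Z_W}\lambda_W(g)\inv\tr(g)=\sum_{g\in N}\tr(g\inv)\tr(g).
\end{align*}
The last sum is $|N|$ times the trace of the projection $x\mapsto|N|\inv\sum_g gxg\inv$ of $\End(V)$ onto the
centralizer of $N$. This centralizer consists of the scalars, so the sum is $|N|$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{Finite}]
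In positive characteristic $S$ is finite. Then $\mu=F^\times$, part (a) follows from Wedderburn's theorems, and we take
$\Omega=\GL_r(F)\rtimes\Aut(F)$. Assume from now on that the characteristic is zero.

(a) The reduced trace maps $S$ onto $F$ and sends each element of $N$ to a sum of $n$-th roots of unity, so $\mu$ spans
$F$. Let $\overline F$ be an algebraic closure of $F$ and write $S\otimes_F\overline F=\End(V)$. The projections
(\ref{Proj}) belong to $S$, because $\lambda_W$ takes values in $\mu$. The index of $S$ divides the rank on $V$ of every
idempotent of $S$, so it divides the dimension of every weight space. By Lemma~\ref{Count} the index is $1$.

(b) Now take $V=F^r$; the elements of $N$ are diagonalizable over $F$. Let $\mathcal N$ be the normalizer of $N$ in
$\GL_r(F)\rtimes\Aut(F)$. Then $\mathcal N/F^\times$ is the group of ring automorphisms of $S$ preserving $N$. It is
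finite, since $N$ spans $S$ over $\mathbb Q$. An element $T=(s,\sigma)$ of $\mathcal N$ maps $\ker(g-\lambda)$ onto
$\ker(TgT\inv-\sigma(\lambda))$. So $T$ permutes the weight spaces and the $N$-orbits of chains, and $a(Tc)=a(c)$.

Choose a basis of one weight space in each $N$-orbit, and carry it to each other member of the orbit by some element of
$N$. For $T=(s,\sigma)\in\mathcal N$, let $d(T,W)\in F^\times/\mu$ be the class of the determinant of the matrix which
expresses the image under $T$ of the basis of $W$ in the basis of $TW$. By semilinearity,
\begin{equation}\label{Chain}
d(TT',W)=d(T,T'W)\,\sigma\bigl(d(T',W)\bigr)\qquad(T'\in\mathcal N).
\end{equation}
If $g\in N$ then $d(g,W)=1$. Indeed, by the choice of bases, the matrix in question is that of an element of $N$ acting
on the chosen member of the orbit of $W$, so it has finite order. Writing $Tg=g'T$ with $g'\in N$, we deduce from
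(\ref{Chain}) that
$$d(T,gW)=d(Tg,W)=d(g'T,W)=d(T,W).$$
Thus $d(T,W)$ depends only on $T$ and the orbit of $W$, and we may define
$$\delta(T)=\prod_{c\in\mathcal C/N}d(T,W_c)^{a(c)}\in F^\times/\mu,\qquad
\Omega=\{T\in\mathcal N:\delta(T)=1\}.$$
Since $T'$ permutes the orbits of chains and preserves $a$, (\ref{Chain}) gives
$\delta(TT')=\delta(T)\,\sigma(\delta(T'))$. Hence $\Omega$ is closed under multiplication. For $f\in F^\times$ we have
$d(fT,W)=f^{\dim W}d(T,W)$, so Lemma~\ref{Count} gives
$$\delta(fT)=f\,\delta(T).$$
Consequently $\Omega$ contains $\mu$ and meets each of the finitely many cosets of $F^\times$ in $\mathcal N$ in exactly
$|\mu|$ elements. It is therefore a finite group with the required properties.
\end{proof}

\begin{proof}[\bf Proof of (1 $\Rightarrow$ 2) of Theorem~\ref{Main}]
Let $\Gamma$ be a spanning group of $A$. By Schur's theorem, $\Gamma'$ is finite.

\medskip
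\emph{Claim}: Without changing the Brauer class, we can arrange that $\Gamma$ has a finite normal subgroup
$N\supseteq\Gamma'$ whose span $S$ over the prime field satisfies the hypotheses of Proposition~\ref{Finite}.
\medskip

In positive characteristic start with $N=\Gamma'$. In characteristic zero let $n=|\Gamma'|$ and let $\zeta$ be a
primitive $n$-th root of unity over $K$. The split algebra $\End_K(K(\zeta))$ is spanned over $K$ by the finite group
$H=\GEN{\zeta}\rtimes\Gal(K(\zeta)/K)$, and $H'\subseteq\GEN{\zeta}$. Hence $\Gamma H$ is a spanning group of
$A\otimes_K\End_K(K(\zeta))$. Its finite normal subgroup $N=\Gamma'\GEN{\zeta}$ contains $(\Gamma H)'$ and has exponent
$n$, and the field $\mathbb Q(\zeta)$ is central in the span $S$ of $N$. Replace $A$ and $\Gamma$ by this algebra and
this group.

In either characteristic it remains to make $S$ simple. Take $e$ as in Lemma~\ref{Corner}, note that
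$N\subseteq\Gamma_e$, and replace $A,\Gamma,N,S$ by $eAe,e\Gamma_e,eN,eS$. In characteristic zero $e\zeta$ still has
order $n$, since multiplication by $e$ is injective on the field $\mathbb Q(\zeta)$. This proves the claim.

\medskip
Let $S=M_r(F)$, $\mu$ and $\Omega$ be as in Proposition~\ref{Finite}, and let $C$ be the centralizer in $A$ of the matrix
units of $S$. Then $A=M_r(C)$, so $C$ is a central simple $K$-algebra in the class of $A$. Also $S\cap C=F$. Consider
the group
$$\widetilde\Gamma=\bigl\{(g,(s,\sigma))\in\Gamma\times\Omega:\ gxg\inv=s\,\sigma(x)s\inv\text{ for all }x\in S\bigr\}.$$
It contains $k^\times\times\mu$ with finite index, and by Proposition~\ref{Finite}(b) it projects onto $\Gamma$.

For $(g,(s,\sigma))\in\widetilde\Gamma$ put $u=s\inv g$. Then $uxu\inv=\sigma(x)$ for all $x\in S$. In particular $u$
commutes with the matrix units, so $u\in C^\times$. For a second element of $\widetilde\Gamma$ we have
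$$gg'=su\,s'u'=s\,\sigma(s')\cdot uu' .$$
So $(g,(s,\sigma))\mapsto u$ is a homomorphism $\widetilde\Gamma\to C^\times$. Let $\Lambda$ be its image.

The group $\Lambda$ contains $k^\times$ with finite index. It also contains $\mu$, so $F\subseteq k[\Lambda]$. Hence
every $g=su$ in $\Gamma$ lies in $M_r(k[\Lambda])$. As $\Gamma$ spans $M_r(C)$, it follows that $k[\Lambda]=C$. Thus
$\Lambda$ is a spanning group of $C$.

Finally, if $(g,(s,\sigma))$ lies in the commutator subgroup of $\widetilde\Gamma$, then $g\in\Gamma'\subseteq S$, and so
$u=s\inv g\in S\cap C=F$. Therefore $\Lambda'\subseteq F^\times$. By Schur's theorem $\Lambda'$ is finite, and hence it
is cyclic. This proves Theorem~\ref{Main}, and with it Theorem~\ref{PBW}.
\end{proof}

\end{document}
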